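\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Sph}{\mathfrak{S}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\CC}{C^{2}_{X}(\Omega)\cap C^{1}_{X}(\overline{\Omega})}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Kac's problem without jump relations]
{Kac's problem on homogeneous Carnot groups without jump relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ruzhansky and Suragan that the Newton potential is the unique solution of Kac's nonlocal boundary value problem for the sub-Laplacian in a piecewise smooth domain of a homogeneous Carnot group. The divergence theorem, applied with the pole fixed on the boundary, turns Kac's condition into a Dirichlet condition. Neither the continuity of the single layer potential nor the jump relations for the double layer potential are needed. We also verify that the integrals in the boundary condition converge at every boundary point, including corners and characteristic points.
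\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Since the work of Green and Gauss, solutions of differential equations in a domain have been represented by integrals of a fundamental solution. The simplest such integral is the Newton potential, and it is natural to ask which boundary condition singles it out among all solutions.

For example, let $\Omega\subset\mathbb R^{N}$ be a bounded smooth domain and let $\varepsilon$ be the standard solution of $\Delta\varepsilon=\delta$. Among the solutions of $\Delta u=f$ in $\Omega$, the Newton potential of $f$ is the one for which
\begin{equation}\label{EQ:eucl}
\frac12u(x)+\int_{\partial\Omega}\left(u(y)\frac{\partial\varepsilon(x-y)}{\partial n_{y}}
-\varepsilon(x-y)\frac{\partial u(y)}{\partial n_{y}}\right)dS_{y}=0,\quad x\in\partial\Omega.
\end{equation}
This condition is associated with Kac's ``principle of not feeling the boundary'' \cite{Kac}, and was studied by Kal'menov and Suragan \cite{KS}. Ruzhansky and Suragan extended it to the Heisenberg group in \cite{RS16}, using the jump relations of Romero \cite{Rom}, and then to all homogeneous Carnot groups in the main theorem of \cite{RS17} (Theorem 5.1 there). The account in \cite[Chapter 11]{RS19} follows these papers. For later work on jump relations in the Heisenberg group, see Orponen and Villa \cite{OV}.

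The aim of this paper is to give a simpler proof of \cite[Theorem 5.1]{RS17}. Let $\G$ be a homogeneous Carnot group of homogeneous dimension $Q\geq3$, with Haar measure $d\nu$ and generators $X_{1},\ldots,X_{N_{1}}$. Put
$$
\LL=\sum_{k=1}^{N_{1}}X_{k}^{2},\qquad \tn u=\sum_{k=1}^{N_{1}}(X_{k}u)X_{k},\qquad
\NN f(x)=\int_{\Omega}f(y)\varepsilon(y,x)\,d\nu(y),
$$
where $\varepsilon(y,x)=\varepsilon(y^{-1}x)$ is now the fundamental solution of $\LL$. The domains are those of \cite{RS17}.

\begin{defn}\label{DEF:adm}
An \emph{admissible domain} is a bounded open set $\Omega\subset\G$ with simple, piecewise smooth boundary. Thus $\partial\Omega$ consists of finitely many compact pieces of $C^{\infty}$ hypersurfaces, which meet only along their edges and have $\Omega$ on one side.
\end{defn}

The analogue of \eqref{EQ:eucl} is the condition $\BB u=0$ on $\partial\Omega$, where
\begin{multline}\label{EQ:B}
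\BB u(x)=(1-\JJ(x))u(x)+\int_{\partial\Omega}u(y)\langle\tn\varepsilon(y,x),d\nu(y)\rangle\\
-\int_{\partial\Omega}\varepsilon(y,x)\langle\tn u(y),d\nu(y)\rangle
\end{multline}
and
\begin{equation}\label{EQ:J}
\JJ(x)=\int_{\partial\Omega}\langle\tn\varepsilon(y,x),d\nu(y)\rangle.
\end{equation}
Here $\tn$ acts in $y$, and $\langle V,d\nu\rangle$ is the contraction of the volume form with the vector field $V$. Boundary integrals with a pole at $x$ are Cauchy principal values: one removes the gauge ball of radius $r$ about $x$ and lets $r\to0$.

The proof in \cite{RS17} starts from the representation formula with the pole inside $\Omega$ and moves the pole to the boundary, once for existence and once for uniqueness. This requires the continuity of the single layer potential and the jump relations for the double layer potential, which occupy \cite[Section 4]{RS17}. In the present paper the pole does not move:

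\begin{itemize}
\item We show in Proposition \ref{PROP:green}, directly from the divergence theorem, that
$$
\BB u=u-\NN(\LL u)\quad\textrm{on }\partial\Omega.
$$

\item For solutions of $\LL u=f$, Kac's condition therefore says that $u=\NN f$ on $\partial\Omega$. Existence is then immediate, and uniqueness is the weak maximum principle; see Theorem \ref{THM:main}. The hypothesis $\operatorname{supp}f\subset\Omega$ of \cite{RS17} is not needed.

\item We check that the principal value \eqref{EQ:J} exists at every $x\in\partial\Omega$, a fact used without separate proof in \cite{RS17}. This is the only step in the proof of the theorem that needs more about $\partial\Omega$ than the divergence theorem.
\end{itemize}

The tools are classical. For the Laplacian, cutting out a small ball about a boundary point and subtracting $u(x)$ from the density are textbook devices, see \cite[Chapter 6]{Kress}. The subtraction is also combined with the divergence formula in \cite[Lemma 4.3]{RS17}, as a step towards the jump relations. Our observation is that, at a fixed boundary point, these devices already give the whole theorem.

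Section \ref{SEC:prelim} collects standard facts. Green's formula at a boundary point is proved in Section \ref{SEC:green}, and the theorem in Section \ref{SEC:kac}. The appendix, on which these sections do not depend, shows that the last integral in \eqref{EQ:B} even converges absolutely.

\section{Preliminaries}\label{SEC:prelim}

We use the conventions of \cite[Chapter 1]{BLU07}. The group $\G=(\mathbb R^{N},\circ)$ has dilations $\delta_{\lambda}x=(\lambda^{w_{1}}x_{1},\ldots,\lambda^{w_{N}}x_{N})$ with positive integer weights of sum $Q$, and $d\nu$ is the Lebesgue measure. The generators are left invariant, homogeneous of degree one, and of the form
$$
X_{k}=\frac{\partial}{\partial x_{k}}+\sum_{j>N_{1}}a_{kj}(x)\frac{\partial}{\partial x_{j}},
$$
with polynomials $a_{kj}$ independent of $x_{j}$. In particular, $\dv X_{k}=0$ for the Euclidean divergence, and $\LL(x_{1}^{2})=2$.

By Folland \cite[Theorem 2.1]{Fol75}, the equation $\LL\varepsilon=\delta$ has a unique solution which is smooth away from $0$ and homogeneous of degree $2-Q$. With this choice of sign $\varepsilon$ is negative, and $\varepsilon(x^{-1})=\varepsilon(x)$, see \cite[Section 5.3]{BLU07}. The gauge $d$ is defined by $\varepsilon=-d^{2-Q}$ and $d(0)=0$. Homogeneity gives
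\begin{equation}\label{EQ:hom}
|X_{k}d|\leq C,\qquad |X_{k}\varepsilon|\leq Cd^{1-Q}.
\end{equation}
There is a finite measure $\sigma$ on the sphere $\Sph=\{d=1\}$ such that
\begin{equation}\label{EQ:polar}
\int_{\G}g\,d\nu=\int_{0}^{\infty}\int_{\Sph}g(\delta_{t}z)\,d\sigma(z)\,t^{Q-1}dt
\end{equation}
for nonnegative or integrable $g$, see \cite[Proposition 1.15]{FS82}. In particular, $d^{1-Q}$ is locally integrable.

For $0<\alpha<1$, the space $\Gamma_{\alpha}(\Omega)$ consists of the functions with $|f(x)-f(y)|\leq Cd(y^{-1}x)^{\alpha}$ in $\Omega$. We write $u\in\CC$ if $u$ and its derivatives $X_{k}u$, $X_{i}X_{k}u$ along integral curves are continuous in $\Omega$, and $u$, $X_{k}u$ extend continuously to $\overline\Omega$. This is how the class $C^{2}(\Omega)\cap C^{1}(\overline\Omega)$ of \cite{RS17} has to be read, see Remark \ref{REM:class}.

On $\partial\Omega$ we have $\langle V,d\nu\rangle=V\cdot n\,dS$, with the Euclidean outer normal and surface measure. So the classical divergence theorem reads
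\begin{equation}\label{EQ:gauss}
\int_{\partial\Omega}\langle V,d\nu\rangle=\int_{\Omega}\dv V\,d\nu.
\end{equation}
We use it for fields $V\in C(\overline\Omega)$ whose distributional divergence is bounded and continuous in $\Omega$. This reduces to the case $V\in C^{1}(\Omega)\cap C(\overline\Omega)$ in the usual way: split $V$ by a locally finite partition of unity in $\Omega$, mollify the $i$-th piece so that it and its divergence change uniformly by at most $2^{-i}\eta$, and let $\eta\to0$.

As in \cite{RS17}, we need the regularity of the Newton potential, which is due to Folland \cite{Fol75}. We include the standard dyadic argument for completeness.

\begin{lem}\label{LEM:newton}
If $f\in\Gamma_{\alpha}(\Omega)$, then $\NN f\in\CC$ and $\LL\NN f=f$ in $\Omega$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LEM:newton}]
Take $\varphi\in C_{0}^{\infty}(\G)$ equal to $1$ near $\{y^{-1}x:x,y\in\overline\Omega\}$. Put $K_{0}=(\varphi-\varphi\circ\delta_{2})\varepsilon\in C_{0}^{\infty}(\G)$ and $K_{j}=2^{j(Q-2)}K_{0}\circ\delta_{2^{j}}$. Then $\sum_{j\geq0}K_{j}=\varphi\varepsilon$, so on $\overline\Omega$ the potential $\NN f$ is the sum of the smooth functions
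$$
u_{j}(x)=\int_{\Omega}f(y)K_{j}(y^{-1}x)\,d\nu(y).
$$
Since $f$ is bounded, $|u_{j}|+|X_{k}u_{j}|\leq C2^{-j}$. The kernel $X_{i}X_{k}K_{j}$ has integral zero, support in $\{d\leq C2^{-j}\}$, and $L^{1}$ norm independent of $j$. Hence for $x$ in a compact subset of $\Omega$ and large $j$ we may replace $f(y)$ by $f(y)-f(x)$ in the integral for $X_{i}X_{k}u_{j}(x)$, which gives $|X_{i}X_{k}u_{j}(x)|\leq C2^{-j\alpha}$. Summing in $j$ proves the regularity, and the equation follows from $\LL\varepsilon=\delta$.
\end{proof}

\section{Sub-Laplacian Green's formula at a boundary point}\label{SEC:green}

Left translations preserve the fields $X_{k}$, the form $d\nu$, the kernel $\varepsilon(y,x)$ and the class of admissible domains. We may therefore place the given boundary point at the origin, so that $\varepsilon(y,0)=\varepsilon(y)$. We first extend \eqref{EQ:gauss} to fields with a pole there.

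\begin{lem}[Divergence formula with a pole]\label{LEM:div}
Let $0\in\partial\Omega$. Let $V$ be a continuous vector field on $\overline\Omega\setminus\{0\}$ whose divergence in $\Omega$ is continuous and bounded by $Cd^{1-Q}$. Suppose that
$$
\Phi(t)=t^{Q-1}\int_{\Sph}(\mathbf 1_{\Omega}\,Vd)(\delta_{t}z)\,d\sigma(z)
$$
has a limit $\ell$ as $t\to0^{+}$, where $Vd$ is the derivative of $d$ along $V$. Then
$$
\lim_{r\to0}\int_{\partial\Omega\cap\{d>r\}}\langle V,d\nu\rangle=\int_{\Omega}\dv V\,d\nu+\ell.
$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{LEM:div}]
Let $h$ be smooth and nondecreasing, with $h=0$ on $[0,r]$ and $h=1$ on $[2r,\infty)$. Applying \eqref{EQ:gauss} to $h(d)V$ and then using \eqref{EQ:polar}, we get
$$
\int_{\partial\Omega}h(d)\langle V,d\nu\rangle-\int_{\Omega}h(d)\dv V\,d\nu
=\int_{\Omega}h'(d)\,(Vd)\,d\nu=\int_{r}^{2r}h'(t)\Phi(t)\,dt.
$$
The right hand side is an average of $\Phi$, so it differs from $\ell$ by at most $\sup_{0<t\leq2r}|\Phi(t)-\ell|$, whatever $h$ is. Let $h$ tend pointwise to $\mathbf 1_{(r,\infty)}$, using dominated convergence on the left, and then let $r\to0$.
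\end{proof}

The next lemma will give the existence of $\JJ$. Weighted Taylor polynomials are a familiar way to blow up a hypersurface at a characteristic point, see for instance \cite[Section 3.3]{Mon}.

\begin{lem}\label{LEM:orbit}
Let $0\in\partial\Omega$. Then $\lim_{t\to0^{+}}\mathbf 1_{\Omega}(\delta_{t}z)$ exists for $\sigma$-almost every $z\in\Sph$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LEM:orbit}]
Let $\rho$ be the product of local defining functions of the pieces of $\partial\Omega$ through $0$. Then $\rho$ vanishes on $\partial\Omega$ near $0$. Its Taylor series at $0$ is not zero, because each factor has a nonzero gradient. Let $P$ be the sum of the terms of lowest weighted degree $\kappa$ in this series, so that
\begin{equation}\label{EQ:taylor}
\rho(\delta_{t}z)=t^{\kappa}P(z)+O(t^{\kappa+1}).
\end{equation}
If $P(z)\neq0$, then for small $t>0$ the curve $\delta_{t}z$ misses $\partial\Omega$, so it stays inside $\Omega$ or stays outside. The set $\{P=0\}$ is Lebesgue null and dilation invariant. By \eqref{EQ:polar} it meets $\Sph$ in a $\sigma$-null set.
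\end{proof}

\begin{prop}[Green's formula at a boundary point]\label{PROP:green}
Let $\Omega\subset\G$ be an admissible domain, and let $u\in\CC$ have bounded $\LL u$. Then at every $x\in\partial\Omega$ each principal value in \eqref{EQ:B} and \eqref{EQ:J} exists, and
\begin{equation}\label{EQ:key}
\BB u(x)=u(x)-\NN(\LL u)(x).
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{PROP:green}]
Take $x=0$ and put $E=\sum_{k}(X_{k}u)(X_{k}\varepsilon)$. Since $\LL\varepsilon=0$ in $\Omega$, the fields $(u-u(0))\tn\varepsilon$ and $\varepsilon\tn u$ have divergences $E$ and $E+\varepsilon\LL u$, and both are $O(d^{1-Q})$. By \eqref{EQ:hom} and the continuity of $u$, both fields satisfy $Vd=o(d^{1-Q})$ at the origin. So Lemma \ref{LEM:div} applies with $\ell=0$ and gives
\begin{align*}
\int_{\partial\Omega}(u-u(0))\langle\tn\varepsilon,d\nu\rangle&=\int_{\Omega}E\,d\nu,\\
\int_{\partial\Omega}\varepsilon\langle\tn u,d\nu\rangle&=\int_{\Omega}E\,d\nu+\NN(\LL u)(0).
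\end{align*}
Subtracting, we obtain
\begin{equation}\label{EQ:merged}
u(0)+\int_{\partial\Omega}(u-u(0))\langle\tn\varepsilon,d\nu\rangle
-\int_{\partial\Omega}\varepsilon\langle\tn u,d\nu\rangle=u(0)-\NN(\LL u)(0).
\end{equation}

The left hand side is $\BB u(0)$ as soon as $\JJ(0)$ exists. To see that it does, take $V=\tn\varepsilon$. Then $\dv V=0$ in $\Omega$ and $Vd$ is homogeneous of degree $1-Q$, so
$$
\Phi(t)=\int_{\Sph}\mathbf 1_{\Omega}(\delta_{t}z)\,(Vd)(z)\,d\sigma(z).
$$
This has a limit by Lemma \ref{LEM:orbit} and dominated convergence, and Lemma \ref{LEM:div} applies again.
\end{proof}

\section{Kac's problem for the sub-Laplacian}\label{SEC:kac}

We can now prove \cite[Theorem 5.1]{RS17}, with no condition on the support of $f$.

\begin{thm}\label{THM:main}
Let $\G$ be a homogeneous Carnot group with $Q\geq3$, let $\Omega\subset\G$ be an admissible domain, and let $f\in\Gamma_{\alpha}(\Omega)$, $0<\alpha<1$. Then the problem
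\begin{equation}\label{EQ:bvp}
\LL u=f\ \textrm{ in }\Omega,\qquad \BB u(x)=0\ \textrm{ for every }x\in\partial\Omega,
\end{equation}
with $\BB$ given by \eqref{EQ:B} and \eqref{EQ:J}, has exactly one solution in $\CC$, namely the Newton potential $u=\NN f$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{THM:main}]
By \eqref{EQ:key}, in this class \eqref{EQ:bvp} is the same as the Dirichlet problem
$$
\LL u=f\ \textrm{ in }\Omega,\qquad u=\NN f\ \textrm{ on }\partial\Omega.
$$
By Lemma \ref{LEM:newton}, $\NN f$ is a solution.

Uniqueness is the weak maximum principle (cf. \cite[Section 5.13]{BLU07}), whose usual proof we recall. Let $w$ be the real or imaginary part of the difference of two solutions, and let $\eta>0$. The function $v=w+\eta x_{1}^{2}$ satisfies $\LL v=2\eta>0$. It has no maximum in $\Omega$, since at such a point $X_{k}^{2}v\leq0$ for every $k$. As $w=0$ on $\partial\Omega$, we get $w\leq v\leq\eta\max_{\partial\Omega}x_{1}^{2}$. Letting $\eta\to0$ gives $w\leq0$, and the same applies to $-w$.
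\end{proof}

\begin{rem}\label{REM:lip}
The proof of \eqref{EQ:merged} does not use Lemma \ref{LEM:orbit}. Hence the theorem holds in every bounded Lipschitz or piecewise $C^{1}$ domain, provided that $\BB u$ is written as on the left of \eqref{EQ:merged}. This form agrees with \eqref{EQ:B} wherever $\JJ$ is defined.
\end{rem}

\begin{rem}\label{REM:class}
The Euclidean class $C^{2}(\Omega)\cap C^{1}(\overline\Omega)$ is contained in $\CC$, so our uniqueness statement covers it. For $\G=(\mathbb R^{N},+)$ the two classes coincide. In higher step, existence can hold only with derivatives along the $X_{k}$, which is also the regularity that \cite{RS17} takes from \cite{Fol75}.

Indeed, let $0\in\Omega$ and $u=\varphi d^{2+\alpha}$, where $\varphi\in C_{0}^{\infty}(\Omega)$ equals $1$ near $0$. Then $f=\LL u$ has compact support in $\Omega$, is smooth away from $0$, and is homogeneous of degree $\alpha$ near $0$. So $f\in\Gamma_{\alpha}(\Omega)$, and $u=\NN f$ by Theorem \ref{THM:main}. But on a positive coordinate half-axis of weight two we have $u=cx_{j}^{1+\alpha/2}$ near $0$, with $c>0$. Thus $u$ is not $C^{2}$ in the Euclidean sense.
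\end{rem}

\section{Appendix. Absolute convergence of the single layer term}

Here we show that the last integral in \eqref{EQ:B} may equally be read as a Lebesgue integral. Bounds of the type \eqref{EQ:ahlfors} below are studied by Capogna and Garofalo \cite{CG}. We need such a bound only at one fixed point. It then follows by counting zeros on lines, a standard method for nodal sets (see e.g. \cite{Bar}).

\begin{lem}\label{LEM:abs}
Let $\Omega$ be an admissible domain with $0\in\partial\Omega$. Then
$$
\int_{\partial\Omega}d^{2-Q}\,|\langle X_{k},d\nu\rangle|<\infty,\qquad k=1,\ldots,N_{1}.
$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{LEM:abs}]
Let $\rho$, $P$, $\kappa$ be as in \eqref{EQ:taylor}, and let $B$ be a closed Euclidean ball containing $\{d\leq1\}$. By Taylor's formula, $\rho_{r}=r^{-\kappa}\rho\circ\delta_{r}$ tends to $P$ uniformly on $B$, with all derivatives, as $r\to0$.

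Let $m$ be the ordinary degree of $P$. Choose a basis of unit vectors $e_{1},\ldots,e_{N}$ at which the part of $P$ of degree $m$ does not vanish. Then each $\partial_{e_{i}}^{m}P$ is a nonzero constant, so $\partial_{e_{i}}^{m}\rho_{r}$ has no zero in $B$ for small $r$. By Rolle's theorem, every line parallel to $e_{i}$ meets the set
$$M_{r}=B\cap\delta_{1/r}(\partial\Omega)\subset\{\rho_{r}=0\}$$
at most $m$ times. The area formula for the projection along $e_{i}$ gives $\int_{M_{r}}|n\cdot e_{i}|\,dS\leq C$. Since $\sum_{i}|n\cdot e_{i}|\geq c>0$ for all unit vectors $n$, the area of $M_{r}$ is bounded as $r\to0$.

The form $\langle X_{k},d\nu\rangle$ is homogeneous of degree $Q-1$ and has bounded coefficients on $B$. Therefore, for small $r$,
\begin{equation}\label{EQ:ahlfors}
\int_{\partial\Omega\cap\{d\leq r\}}|\langle X_{k},d\nu\rangle|
\leq r^{Q-1}\int_{M_{r}}|\langle X_{k},d\nu\rangle|\leq Cr^{Q-1}.
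\end{equation}
So the shell $\{r/2<d\leq r\}$ contributes $O(r)$ to the integral in the lemma, and it remains to sum over $r=2^{-j}$.
\end{proof}

\end{document}
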